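# Norm inflation with loss of derivatives for the critical SQG equation at every positive supercritical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data norm inflation for the critical dissipative SQG equation in $H^s$ for every $0<s<1$, on $\mathbb R^2$ and on $\mathbb T^2$. This answers a question of Guo and Luo. The inflation occurs near every smooth datum, and already in a weaker space $H^\sigma$ with $\sigma<s$. Consequently, for generic data in $H^s$, no Leray solution is bounded in $H^\sigma$ near $t=0$. The inflation theorem extends to all supercritical Sobolev and Besov spaces of positive regularity. We also obtain growth by a power of the initial norm in the critical space $H^1$.

## 1. Introduction

On $\Omega=\mathbb R^2$ or $\mathbb T^2$, consider

$$\partial_t\theta+u[\theta]\cdot\nabla\theta+\kappa\Lambda^\gamma\theta=0,\qquad u[\theta]=\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2}. \tag{1}$$

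We assume either $\kappa>0$ and $0<\gamma\le2$, or $\kappa=\gamma=0$. The *critical equation* is the case $\kappa=\gamma=1$. Its smooth solutions are global [CV, KNV], and its scaling-critical Sobolev spaces are $W^{2/p,p}$.

### Previous results

The best previous norm inflation results that we know for the critical equation are due to Guo and Luo [GL]. They prove:

* small-data norm inflation in $W^{s,p}$ for $1<p<2$ and $1\le s<2/p$;
* that $\|\theta(t)\|_{H^1}/\|\theta_0\|_{H^1}$ can be arbitrarily large in arbitrarily short time, for data that are small in $H^{1-\varepsilon}$.

They state small-data norm inflation in $H^s$, $s<1$, as an open question.

For the inviscid equation, norm inflation in $H^s$ was proved for $3/2<s\le2$ by Córdoba and Martínez-Zoroa [CM1], and for $s=2$ by Jeong and Kim [JK]. Chen, Miao and Xie [CMX] recently reached $1<s<2$, with an explicit loss of derivatives. For $0<\gamma<1$, loss of regularity in supercritical spaces above $H^1$ was proved in [CM2].

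All these results require $s\ge1$. The obstruction is that a wave of frequency $N$ and unit $H^s$ norm has gradient of size $N^{1-s}$. When $s<1$, the usual stability estimate therefore loses a factor $\exp(CN^{1-s})$, which no expansion of fixed order can absorb.

### New results

Below, $c_0>0$ is a small absolute constant.

**Theorem 1.** *Consider the critical equation. Let $1\le p<\infty$, $0<s<2/p$, and*
$$\sigma=s-c_0s^2(2/p-s)\in(0,s).$$
*For every $\phi\in C_c^\infty(\Omega)$ and $\varepsilon>0$, there are $\theta_0\in C_c^\infty(\Omega)$ and $t_*\in(0,\varepsilon)$ such that the smooth solution satisfies*
$$\|\theta_0-\phi\|_{B^s_{p,1}}<\varepsilon,\qquad \|\theta(t_*)\|_{B^\sigma_{p,\infty}}>\varepsilon^{-1}.$$

By the Besov embeddings, the same holds for the pair $W^{s,p}$, $W^{\sigma,p}$. In particular, **small-data norm inflation holds in $H^s$ for every $0<s<1$**. Neither endpoint can be included: $s=0$ is excluded by the energy inequality, and $s=1$ by the small-data theory [M].

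At $s=1$ we strengthen the large-data theorem of [GL] to growth by a power.

**Theorem 2.** *For the critical equation and every $\varepsilon\in(0,1)$, there are $\theta_0\in C_c^\infty(\Omega)$ and $t_*\in(0,\varepsilon)$ with*
$$\|\theta_0\|_{H^{1-\varepsilon}}<\varepsilon,\qquad \|\theta_0\|_{H^1}>\varepsilon^{-1},\qquad \|\theta(t_*)\|_{H^1}>\|\theta_0\|_{H^1}^{1+c_0}.$$

A *Leray solution* is a distributional solution, weakly continuous in $L^2$, that satisfies
$$\|\theta(t)\|_{L^2}^2+2\kappa\int_0^t\|\Lambda^{\gamma/2}\theta\|_{L^2}^2\le\|\theta_0\|_{L^2}^2\quad\text{for all }t.$$
Such solutions exist for all $L^2$ data [R].

**Theorem 3.** *Consider the critical equation. Let $0<s<1$ and $\sigma=s-c_0s^2(1-s)$. For all $\theta_0$ in a dense $G_\delta$ subset of $H^s(\Omega)$, no Leray solution with datum $\theta_0$ belongs to $L^\infty(0,t_1;H^\sigma)$ for any $t_1>0$.*

The proof covers the other dissipations too.

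**Theorem 4.** *Consider any equation (1). Let $1\le p\le\infty$ and $0<s<s_c:=1+2/p-\gamma$.*

1. *The conclusion of Theorem 1 holds for $\phi=0$, with $\sigma=s-c_0s^2\delta$ and $\delta=s_c-s$. The solution is smooth on $[0,t_*]$.*
2. *If also $s<2/p$, it holds for every $\phi\in C_c^\infty(\Omega)$, with $\delta=\min(s_c,2/p)-s$. For $p=2$, the conclusion of Theorem 3 then holds with the corresponding $\sigma$.*

We do not claim that the size of the loss $s-\sigma$ is optimal. In the inviscid case with $p=2$ and $1<s<2$, the loss obtained in [CMX] is explicit, and we claim no improvement of it.

### Method and credit

We place a wave packet at a hyperbolic point of an analytic background solution. In the Lagrangian coordinates of the background, we measure analyticity by the distance in frequency to the harmonics of the packet. The main estimate, Lemma 9, shows that the nonlinearity loses only one derivative in this sense, *with no power of the carrier frequency $N$*. This gives an approximate solution whose error is small enough to absorb the exponential loss in the stability estimate.

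Deforming an oscillation by a background flow is the mechanism of [BL, CM1, GL]. Coordinates following the background are used in [CMX]. Absorbing an exponential loss by an analytic approximation is an idea of Gérard [G] and Thomann [T] for Schrödinger equations. High-order Gevrey wave expansions also occur in recent blow-up constructions such as [Z].

We also use analytic energy estimates as in [LO], a frequency-space version of the Combes–Thomas argument [CT], and a resolvent form of the known cancellation in the SQG nonlinearity [R, IM]. The final rescaling is in the spirit of [CCT], and the category argument is in the spirit of [ST, Y].

## 2. The rescaled problem

Let $\Omega_\lambda=\mathbb R^2$ or $(\mathbb R/2\pi\lambda\mathbb Z)^2$. We study

$$\partial_t\theta+u[\theta]\cdot\nabla\theta+\nu\Lambda^\gamma\theta=0\quad\text{on }\Omega_\lambda, \tag{2}$$

where $\nu=0$ if $\gamma=0$.

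**Notation.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Put $D=-i\nabla$, $\langle\xi\rangle=1+|\xi|$, and
$$\{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2=\partial_1f_1\,\partial_2f_2-\partial_2f_1\,\partial_1f_2.$$

Our Fourier convention is $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$. On the torus, $d\xi$ is $\lambda^{-2}$ times counting measure on $\lambda^{-1}\mathbb Z^2$, the velocity ignores the zero mode, and $|x|$ is the distance to the origin. Restricting a Fourier transform to this lattice periodizes the function. The *spectrum* of $f$ is $\operatorname{supp}\hat f$. The usual Littlewood–Paley blocks are $\Delta_j$, and $S=1-\sum_{j\ge0}\Delta_j$.

**Local theory.** We use the following standard facts. Data in $H^\infty$ have a unique smooth solution, which continues as long as its $H^3$ norm is bounded. On compact intervals of existence, it depends continuously on the data in $H^3$. It also satisfies

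$$\frac d{dt}\|\nabla^4\theta\|\le C\big(\|\nabla\theta\|_{L^\infty}+\|\nabla u[\theta]\|_{L^\infty}\big)\|\nabla^4\theta\|, \tag{3}$$

with $C$ independent of $\nu$ and $\lambda$.

**Parameters.** The large parameter is a time $T$. Set
$$K=e^{C_1T},\qquad \rho=K^{-7},$$
where $C_1$ is an absolute constant chosen in Lemma 6. Assume

$$\rho^{-3}\le N\le e^K,\qquad 0\le\nu\le N^{-6},\qquad \lambda\ge\rho^{-3}. \tag{4}$$

In Sections 2–6, the constants $C,c>0$ are absolute and independent of $C_1$. We always take $T$ sufficiently large, depending only on $\gamma$.

**The background profile.** Fix a nonzero $h\in C_c^\infty(-1,1)$ with $h\ge0$. Define
$$\hat b(\xi)=-\beta\rho^{-2}\,h\!\left(\frac{|\xi|-1}{\rho^2}\right)\xi_1\xi_2,$$
where $\beta$ is chosen so that $\partial_1\partial_2\Lambda^{-1}b(0)=1$. Then $c\le\beta\le C$. On the torus this follows by comparing sums with integrals, since the lattice spacing is at most $\rho^3$.

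The function $b$ is real and odd in each variable. Hence

$$\nabla b(0)=0,\qquad u[b](0)=0,\qquad \nabla u[b](0)=\operatorname{diag}(-1,1). \tag{5}$$

Moreover, for $1\le p\le\infty$,

$$\|\hat b\|_{L^1}\le C,\qquad \|b\|\le C\rho^{-1},\qquad \|\Lambda^{-1}b-b\|\le C\rho,\qquad \|b\|_{L^p}\le C\rho^{-4}. \tag{6}$$

The first three bounds follow from the size and support of $\hat b$. For the last, integration by parts gives $|b(x)|\le C(1+\rho^2|x|)^{-4}$ on $\mathbb R^2$, and periodization does not increase the $L^1$ norm.

**The packet.** Fix a real $\chi\ne0$ with $\hat\chi\in C_c^\infty(\{|\xi|<1\})$. Let
$$w(x)=\chi(x/\rho)\cos(Nx_1),$$
periodized in the torus case. Define $G$ by $\hat G=\xi_1^{-4}\hat w$. The functions $(1+\xi_1/(\rho N))^{-4}\hat\chi(\xi)$ are uniformly bounded in $C_c^\infty$. Therefore

$$w=\partial_1^4G,\qquad |w(x)|+N^4|G(x)|\le C(1+|x|/\rho)^{-8},\qquad c\rho\le\|w\|\le C\rho. \tag{7}$$

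Finally, let $\varphi\in L^2$ be any real function with spectrum in $\{|\xi|\le1\}$ such that

$$\|\hat\varphi\|_{L^1}+\|\nabla\varphi\|+\nu\|\Lambda^\gamma\varphi\|\le\rho^2. \tag{8}$$

It will be a rescaled copy of $\phi$.

**Proposition 5.** *Under (4) and (8), the solution of (2) with datum $\varphi+b+\rho^8w$ is smooth on $[0,T]$. For $1\le p\le\infty$ and $0<\sigma<3$,*
$$\sup_{j\ge0}2^{j\sigma}\|\Delta_j\theta(T)\|_{L^p}\ge c_\sigma\,\rho^{8+2/p}(Ne^T)^\sigma.$$

Sections 3–6 prove this proposition.

## 3. The background solution

Let $\bar\theta$ solve (2) with datum $b_*=\varphi+b$. Let $X(t,y)$ be the flow of $\bar u=u[\bar\theta]$, and put
$$\Theta=\bar\theta\circ X,\qquad g=(\nabla X)^{-1}(\nabla X)^{-\mathsf T}.$$

**Lemma 6.** *There are absolute constants $C_0$ and $C_1\ge C_0+3$ such that $\bar\theta$ is smooth on $[0,T]$ and the following hold there.*

* **(a)** $\|\bar\theta\|_{C^4}+\|\bar u\|_{C^4}\le C_0$ and $\|\nabla^4\bar\theta\|\le C\rho^{-1}$.
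* **(b)** *The derivatives of $X$ and $X^{-1}$ of orders $1$ to $4$ are bounded by $K$, and $g\ge K^{-1}I$. The functions $g,\nabla g,\Theta,\nabla\Theta$ extend holomorphically to $|\operatorname{Im}y|<3/K$, where they are bounded by $K$.*
* **(c)** $|\partial_1X(t,y)|\le e^{-t}+K(\rho+|y|)$ and $|\nabla\Theta(t,y)|\le K(\rho+|y|)$.

*Proof.* The difference $r=\bar\theta-b_*$ vanishes initially and solves
$$\partial_tr+u[b_*+r]\cdot\nabla r+u[r]\cdot\nabla b_*+\nu\Lambda^\gamma r=f,$$
where
$$f=-\{\Lambda^{-1}b-b,b\}-u[\varphi]\cdot\nabla b-u[b_*]\cdot\nabla\varphi-\nu\Lambda^\gamma b_*.$$
By (4), (6) and (8), $\|f\|\le C\rho$. The spectrum of $f$ lies in $\{|\xi|\le4\}$.

For $0<\tau(t)\le1$, put
$$W(\xi)=\langle\xi\rangle^6e^{\tau\langle\xi\rangle},\qquad Y=\|W(D)r\|,\qquad Z=\|\langle D\rangle^{1/2}W(D)r\|.$$
If $|\xi-\eta|\le2$, the mean value theorem gives
$$|W(\xi)-W(\eta)|\,|\eta|\le C\big(1+\tau\langle\xi\rangle^{1/2}\langle\eta\rangle^{1/2}\big)W(\eta).$$
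The field $u[b_*]$ is divergence free, $b_*$ has spectrum in $\{|\xi|\le2\}$, and $\|\hat b_*\|_{L^1}\le C$. Thus the two terms on the left containing $b_*$ contribute at most $CY^2+C\tau Z^2$ to the weighted energy estimate. By Young's inequality, the term $\operatorname{div}(r\,u[r])$ contributes at most
$$C\|e^{\tau\langle\xi\rangle}\hat r\|_{L^1}Z^2\le CYZ^2.$$
The dissipation has a favorable sign. Hence, for an absolute constant $C_2$,
$$\tfrac12(Y^2)'\le(\tau'+C_2\tau+C_2Y)Z^2+C_2Y^2+C_2\rho Y.$$

Choose $\tau=e^{-2C_2t}$. As long as $Y\le\tau$, we get $Y\le\rho e^{C_2t}$. If $C_1\ge C_2$, this is strictly less than $\tau$ on $[0,T]$, so the bound persists. The calculation applies uniformly to the Fourier truncations of the equation for $r$. Passing to the limit gives the solution on $[0,T]$, with the same bound.

It follows that $\bar\theta$ and $\bar u$ are holomorphic in $|\operatorname{Im}x|<e^{-2C_2T}$, with derivatives up to order $4$ bounded by an absolute constant. We obtain (a), and also

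$$\|\bar\theta-b\|_{C^1}+\|\bar u-u[b]\|_{C^1}\le\rho e^{CT}. \tag{9}$$

Since $\bar u$ is real at real points, $|\operatorname{Im}\bar u(t,z)|\le C|\operatorname{Im}z|$. Complex trajectories starting in a strip of width $e^{-CT}$ therefore stay in the domain of holomorphy. The differentiated flow equations, Grönwall's inequality and $\det\nabla X=1$ give (b), with $e^{CT}$ in place of $K$.

By (5), (9) and Grönwall's inequality, $|X(t,0)|\le\rho e^{CT}$. Thus
$$|\nabla\bar u(t,X(t,0))-\operatorname{diag}(-1,1)|+|\nabla\bar\theta(t,X(t,0))|\le\rho e^{CT}.$$
The equation for $\partial_1X$ now gives $|\partial_1X(t,0)-e^{-t}e_1|\le\rho e^{CT}$, and we also have $|\nabla\Theta(t,0)|\le\rho e^{CT}$. The second derivatives of $X$ and $\Theta$ are at most $e^{CT}$, so (c) follows with $e^{CT}$ in place of $K$. Finally, choose $C_1$ larger than all these absolute constants. ∎

Composition with $X$ is unitary on $L^2$ and preserves the bracket. It conjugates $-\Delta$ to
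$$H=-\operatorname{div}(g\nabla).$$
Thus $\bar\theta+F\circ X^{-1}$ solves (2) with error $(\partial_tF+\mathcal N(F))\circ X^{-1}$, where

$$\mathcal N(F)=\{\Psi,F\}+\{\Psi,\Theta\}+\nu H^{\gamma/2}F,\qquad \Psi=H^{-1/2}F. \tag{10}$$

## 4. Weighted linear estimates

Fix $t\in[0,T]$. For a function $\omega:\mathbb R^2\to[0,\infty)$, write $e^\omega$ for the Fourier multiplier $e^{\omega(D)}$. Set
$$\|f\|_\omega=\|e^\omega f\|,\qquad \|f\|_{\omega,*}^2=\|f\|_\omega^2+\rho^2\big\||D|^{-1}f\big\|_\omega^2.$$
On the torus, finiteness of the second norm includes the requirement that $f$ has mean zero.

Let $R_\mu=(H+\mu^2)^{-1}$. By the spectral theorem,

$$H^{-1/2}=\frac2\pi\int_0^\infty R_\mu\,d\mu. \tag{11}$$

**Lemma 7.** *Suppose $\operatorname{Lip}\omega\le8\rho$. If $a$ is an entry of $g,\nabla g,\Theta$ or $\nabla\Theta$, then*

$$\|e^\omega ae^{-\omega}-a\|_{L^2\to L^2}\le CK^2\rho,\qquad\text{and hence}\qquad \|af\|_\omega\le CK\|f\|_\omega. \tag{12}$$

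*If $f\in L^2$ has bounded spectrum, then*

$$\|R_\mu f\|_\omega\le\mu^{-2}\|f\|_\omega,\qquad \|\nabla R_\mu f\|_\omega\le2K\min\Big(\big\||D|^{-1}f\big\|_\omega,\ \mu^{-1}\|f\|_\omega\Big), \tag{13}$$

$$\|\nabla[e^\omega,R_\mu]f\|\le CK^3\rho\,\|\nabla R_\mu f\|_\omega. \tag{14}$$

*Proof.* For $n\in\mathbb Z^2$, let $P_n$ be the Fourier projection onto $K(n+[0,1)^2)$. For $|v|\le2/K$, shifting the contour gives
$$P_laP_n=P_le^{-v\cdot D}\,a(\cdot-iv)\,e^{v\cdot D}P_n.$$
Taking $v$ of length $2/K$ in the direction $l-n$ yields $\|P_laP_n\|_{L^2\to L^2}\le CKe^{-2|l-n|}$.

On the square indexed by $l$,
$$\big|e^{\pm(\omega(\xi)-\omega(Kn))}-1\big|\le CK\rho\,(1+|l-n|)\,e^{|l-n|}.$$
Subtracting the constant $\omega(Kn)$ from $\omega$ does not change the conjugation. Using the last bound on the squares $l$ and $n$, we get
$$\|P_l(e^\omega ae^{-\omega}-a)P_n\|_{L^2\to L^2}\le CK^2\rho\,(1+|l-n|)\,e^{-|l-n|}.$$
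Schur's test proves (12).

For the resolvent bounds, first assume that $\omega$ is bounded. The operator $\mathcal E=e^\omega ge^{-\omega}-g$ has norm at most $CK^2\rho\le1/(2K)$. The function $V=e^\omega R_\mu f$ solves
$$-\operatorname{div}\big((g+\mathcal E)\nabla V\big)+\mu^2V=e^\omega f.$$
Testing with $V$ gives
$$\frac1{2K}\|\nabla V\|^2+\mu^2\|V\|^2\le|\langle e^\omega f,V\rangle|,$$
which implies (13).

The difference $V_1=V-R_\mu e^\omega f$ solves $(H+\mu^2)V_1=\operatorname{div}(\mathcal E\nabla V)$. Testing with $V_1$ gives $\|\nabla V_1\|\le K\|\mathcal E\nabla V\|$, which is (14). For general $\omega$, apply these bounds to $\min(\omega,k)$ and let $k\to\infty$. ∎

**Lemma 8.** *Suppose $\operatorname{Lip}\omega\le6\rho$. Let $F$ have spectrum in $\{|\xi|\le N^2\}$, and let $\Psi=H^{-1/2}F$. Then, for $0<\gamma\le 2$,*
$$\|\nabla\Psi\|_\omega\le CK^2\|F\|_{\omega,*},\qquad \|\{\Psi,\Theta\}\|_{\omega,*}\le(C_0+1)\|F\|_{\omega,*},\qquad \|H^{\gamma/2}F\|_{\omega,*}\le N^5\|F\|_{\omega,*}.$$
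*The first two bounds also hold in the inviscid case.*

*Proof.* Define $\omega'$ by $e^{\omega'(\xi)}=(\rho^{-1}+|\xi|)e^{\omega(\xi)}$. This increases the Lipschitz constant by at most $\rho$. Applying (13) to $\omega$ and $\omega'$, we get

$$\|\nabla R_\mu F\|_\omega\le2\min\Big(\frac K\rho,\ \frac K\mu,\ \frac{N^2}{\mu^2}\Big)\|F\|_{\omega,*}. \tag{15}$$

The same bound holds with $\omega'$ in place of $\omega$. Split the integral in $\mu$ at $\rho$ and $N^2$. Since $\log(N^2/\rho)\le CK$,

$$\int_0^\infty\|\nabla R_\mu F\|_\omega\,d\mu\le CK^2\|F\|_{\omega,*}. \tag{16}$$

With (11), this proves the first assertion.

For the second, write
$$e^\omega\{\Psi,\Theta\}=\{H^{-1/2}e^\omega F,\Theta\}+\nabla\Theta\cdot\nabla^\perp[e^\omega,H^{-1/2}]F+\big(e^\omega(\nabla\Theta)e^{-\omega}-\nabla\Theta\big)\cdot e^\omega\nabla^\perp\Psi.$$
In Eulerian variables, the first term is $u[(e^\omega F)\circ X^{-1}]\cdot\nabla\bar\theta$. Its $L^2$ norm is therefore at most $C_0\|F\|_\omega$. By (12), (14) and (16), the other two terms have norm at most $CK^6\rho\|F\|_{\omega,*}$. Also, $\{\Psi,\Theta\}=\operatorname{div}(\Theta\nabla^\perp\Psi)$, so
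$$\rho\big\||D|^{-1}\{\Psi,\Theta\}\big\|_\omega\le CK^3\rho\|F\|_{\omega,*}.$$
Since $K^6\rho=K^{-1}$, the second assertion follows.

Finally, $H^{\gamma/2}F=-\operatorname{div}(gU)$, where $U=\nabla F$ if $\gamma=2$, and
$$U=c_\gamma\int_0^\infty\mu^{\gamma-1}\nabla R_\mu F\,d\mu\qquad\text{if }0<\gamma<2.$$
Using (15) for $\omega'$ and splitting at $\mu=1$, we get
$$\|U\|_{\omega'}\le C_\gamma N^2\|F\|_{\omega',*}\le C_\gamma N^4\|F\|_{\omega,*}.$$
Hence $\|H^{\gamma/2}F\|_{\omega,*}\le2\|gU\|_{\omega'}\le C_\gamma KN^4\|F\|_{\omega,*}$, and $C_\gamma K\le N$. ∎

## 5. The nonlinear estimate

Define
$$d(\xi)=\min_{k\in\mathbb Z}\big(|k|+|\xi-kNe_1|\big),\qquad q(\xi)=1+\rho\,d(\xi),\qquad m(\xi)=1+\frac{\rho N}{1+\rho|\xi|}.$$
The function $d$ is even, subadditive and $1$-Lipschitz. It satisfies

$$|\xi_2|\le d(\xi),\qquad |\xi|\le Nd(\xi),\qquad d(\xi)=|\xi|\ \text{ for }|\xi|\le N/2. \tag{17}$$

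For $0\le\tau\le1$ and $0\le j\le7/2$, put
$$|f|_j=\|(q^je^{\tau q})(D)f\|,\qquad [f]_j=\|f\|_{\omega,*}\quad\text{with }e^\omega=m\,q^je^{\tau q}.$$
Each of $q$, $\log q$ and $\log m$ is $\rho$-Lipschitz, so Lemmas 7 and 8 apply to these weights. The factor $m$ forces the low frequencies to be small enough that they do not disturb the phase of the packet.

On both domains,

$$\int q^{-4}d\xi\le\sum_k\int\big(1+\rho|k|+\rho|\xi-kNe_1|\big)^{-4}d\xi\le C\rho^{-3}. \tag{18}$$

Subadditivity of $q$, Young's inequality and Cauchy–Schwarz therefore give

$$|f_1f_2|_j\le C\rho^{-3/2}\big(|f_1|_j|f_2|_2+|f_1|_2|f_2|_j\big). \tag{19}$$

Put $M(\xi)=m(\xi)(1+\rho/|\xi|)$, so that $[f]_j$ is comparable to $|M(D)f|_j$. We have $m|\xi|\ge N/2$ when $\rho|\xi|\ge1$, and $m\ge\rho N/2$ when $\rho|\xi|\le1$. With (17), these give

$$N|\xi_2|\le2\rho^{-1}q\,m\,|\xi|,\qquad \frac N{|\xi|}\le2\rho^{-2}M. \tag{20}$$

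The bounds $m\le1+N/|\xi|$ and $\rho m\le N$ give

$$M\le C\ \text{ for }|\xi|\ge N/2,\qquad M\le\frac{CN}{|\xi|}\ \text{ for }|\xi|\le N/2. \tag{21}$$

**Lemma 9.** *Let $F$ have spectrum in $\{|\xi|\le N^2\}$, and let $\Psi=H^{-1/2}F$. For $j\in\{2,5/2\}$,*
$$[\{\Psi,F\}]_j\le\rho^{-7}[F]_3[F]_{j+1}.$$

*Proof.* Let $P$ be the Fourier projection onto $|\xi|\le N/2$.

*High output frequencies.* For $i\in\{2,j\}$, Lemma 8, (17) and (20) give
$$|\partial_1\Psi|_i\le CK^2[F]_i,\qquad |\partial_2F|_i\le\rho^{-1}[F]_{i+1},$$
$$|\partial_2\Psi|_i\le\frac{CK^2}{\rho N}[F]_{i+1},\qquad |\partial_1F|_i\le\frac N\rho[F]_{i+1}.$$
The powers of $N$ cancel in $\partial_1\Psi\,\partial_2F-\partial_2\Psi\,\partial_1F$. By (19) and (21),

$$[(1-P)\{\Psi,F\}]_j\le CK^2\rho^{-7/2}[F]_3[F]_{j+1}. \tag{22}$$

*Low output frequencies.* Let $v=v_\mu=R_\mu F$. Since $F=Hv+\mu^2v$ and $\{v,v\}=0$, formula (11) gives
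$$\{\Psi,F\}=\frac2\pi\int_0^\infty\{v_\mu,Hv_\mu\}\,d\mu.$$
With summation over $l$ and $n$, define
$$J_k=-\partial_l\big(g^{ln}\partial_nv\,\partial_kv\big)-\tfrac12(\partial_kg^{ln})\,\partial_lv\,\partial_nv.$$
The product rule and the symmetry of $g$ give
$$(Hv)\,\partial_kv=J_k+\tfrac12\partial_k\big(g^{ln}\partial_lv\,\partial_nv\big).$$
Taking the curl, we obtain
$$\{v,Hv\}=\partial_2J_1-\partial_1J_2.$$

By (21), the outer derivative times the weight $M$ costs at most $CN$ on the range of $P$. By (17), the derivative inside $J$ costs at most $q/\rho$ there. Using (12) and (19), we get
$$[P\{v,Hv\}]_j\le CNK\rho^{-1}|\nabla v\otimes\nabla v|_{j+1}\le CNK\rho^{-5/2}|\nabla v|_2|\nabla v|_{j+1}.$$
By (13) and the second inequality in (20),
$$|\nabla v_\mu|_i\le\frac{CK\rho^{-2}}{N+\mu}[F]_i\qquad(0\le i\le7/2).$$
Since $\int_0^\infty N(N+\mu)^{-2}d\mu=1$, we conclude that

$$[P\{\Psi,F\}]_j\le CK^3\rho^{-13/2}[F]_2[F]_{j+1}. \tag{23}$$

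As $\rho^{-1/2}=K^{7/2}$, the bounds (22) and (23) prove the lemma. ∎

## 6. Proof of Proposition 5

### Step 1. An approximate solution with exponentially small error

Let $\Pi$ be the Fourier projection onto $\{d\le N\}$. By (17), this set lies in $\{|\xi|\le N^2\}$. Also $\Pi w=w$. Consider
$$\partial_tF+\Pi\mathcal N(F)=0,\qquad F(0)=\rho^8w,$$
in the Hilbert space of real functions $F=\Pi F$ with $F,\ |D|^{-1}F\in L^2$.

Every term of $\mathcal N(F)$ is a divergence. By Lemma 8 and Bernstein's inequality, $\Pi\mathcal N$ is the sum of a bounded linear map and a bounded quadratic map on this space. They depend continuously on $t$, by the resolvent identity and (15). So this is an ordinary differential equation, and its solution continues as long as its norm is bounded.

Take $\tau(t)=1-t/(2T)$ in the norms of Section 5, and set $E(t)=[F(t)]_3$. On the spectrum of $w$ we have $q\le3$ and $M\le C$. Thus $E(0)\le C\rho^9$.

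In the energy estimate for $E$, the quadratic term is at most $[\{\Psi,F\}]_{5/2}[F]_{7/2}$. Lemmas 8 and 9, together with $\nu N^5\le1$, give
$$\tfrac12(E^2)'\le\Big(\rho^{-7}E-\frac1{2T}\Big)[F]_{7/2}^2+(C_0+2)E^2.$$
As long as $E\le\rho^8$, the first term is nonpositive, and so

$$E(t)\le C\rho^9e^{(C_0+2)T}\le K\rho^9. \tag{24}$$

Since $K\rho^9<\rho^8$, the solution exists and satisfies (24) on all of $[0,T]$.

The same lemmas give $[\mathcal N(F)]_2\le1$. On the set $\{d>N\}$ we have $\tau q\ge\rho N/2$. By (10), the function
$$\theta_a=\bar\theta+F\circ X^{-1}$$
therefore solves (2) with an error $\mathcal R$ satisfying

$$\|\mathcal R(t)\|=\|(1-\Pi)\mathcal N(F)\|\le e^{-\rho N/2}. \tag{25}$$

### Step 2. Comparison with the exact solution

By (17) and (18), every $f$ satisfies
$$\|f\|_{L^\infty}\le C\rho^{-3/2}|f|_2,\qquad \|f\|_{C^1}\le CN\rho^{-5/2}|f|_3.$$
Apply these bounds to $F$ and $\nabla\Psi$, and use the identity
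$$u[F\circ X^{-1}]\circ X=(\nabla X)\nabla^\perp\Psi.$$
With Lemmas 6 and 8 and (24), we find

$$\|\nabla\theta_a\|_{L^\infty}+\|\nabla u[\theta_a]\|_{L^\infty}\le C+CK^5\rho^{13/2}N\le\rho^2N. \tag{26}$$

We also have $\|\theta_a\|_{L^\infty}\le C$ and $\|\nabla^4\theta_a\|\le C\rho^{-1}+CK^4N^8\le N^9$.

Let $\theta$ be the exact solution with datum $\theta_a(0)=\varphi+b+\rho^8w$. The difference $z=\theta-\theta_a$ solves
$$\partial_tz+u[\theta]\cdot\nabla z+u[z]\cdot\nabla\theta_a+\nu\Lambda^\gamma z=-\mathcal R,\qquad z(0)=0.$$
By (25) and (26),
$$\|z(t)\|\le Te^{\rho^2NT-\rho N/2}.$$
As long as $\|z\|_{H^3}\le1$, the bounds (3) and (26) also give
$$\|\nabla^4z(t)\|\le2N^9e^{C\rho^2NT}.$$
We have $\rho T\to0$ and $\rho N\ge N^{2/3}$. Interpolation therefore yields

$$\|z(t)\|_{H^3}\le CTN^9e^{C\rho^2NT-\rho N/8}\le e^{-\rho N/10}. \tag{27}$$

By continuity, $\theta$ is smooth and satisfies (27) on $[0,T]$. In particular, $\|\theta\|_{L^\infty}\le C$.

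### Step 3. The packet persists

By Lemma 6(c) and (7), $\|w\nabla\Theta\|\le CK\rho^2$. Since $\Pi w=w$, Lemmas 8 and 9 and (24) give
$$\Big|\frac d{dt}\langle F,w\rangle\Big|\le\|\nabla\Psi\|\,\|w\nabla\Theta\|+\big(\rho^{-7}E^2+\nu N^5E\big)\|w\|\le CK^4\rho^{11}.$$
Initially $\langle F,w\rangle=\rho^8\|w\|^2\ge c\rho^{10}$, and $TK^4\rho\to0$. Put $\zeta=w\circ X(T)^{-1}$. Using (27), we obtain

$$\langle\theta(T)-\bar\theta(T),\zeta\rangle\ge c\rho^{10}. \tag{28}$$

### Step 4. The frequency has increased

All functions in this step are evaluated at time $T$. Lemma 6(c) gives
$$|\partial_1X(y)|\le2e^{-T}(1+|y|/\rho).$$
For smooth $f$, we have $\langle f,\zeta\rangle=\langle\partial_1^4(f\circ X),G\rangle$. By the chain rule,
$$|\partial_1^4(f\circ X)|\le|\partial_1X|^4\,|\nabla^4f|\circ X+CK^3\sum_{i=1}^3|\nabla^if|\circ X.$$
Let $p'$ be the exponent conjugate to $p$. Hölder's inequality and (7) give

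$$|\langle f,\zeta\rangle|\le C\rho^{2/p'}N^{-4}\Big(e^{-4T}\|\nabla^4f\|_{L^p}+K^3\sum_{i=1}^3\|\nabla^if\|_{L^p}\Big). \tag{29}$$

They also give the simpler bound $|\langle f,\zeta\rangle|\le C\rho^{2/p'}\|f\|_{L^p}$.

The function $\bar\theta-S\theta$ is bounded in $C^4$ by an absolute constant. By (29) with $p=\infty$, its pairing with $\zeta$ is $O(K^3\rho^{14})$. Thus (28) implies

$$\sum_{j\ge0}\langle\Delta_j\theta,\zeta\rangle\ge c\rho^{10}. \tag{30}$$

Set $N_*=Ne^T$ and $\Gamma=\sup_{j\ge0}2^{j\sigma}\|\Delta_j\theta\|_{L^p}$. Since $K^3e^{3T}\le N$, Bernstein's inequality and the two pairing bounds give
$$|\langle\Delta_j\theta,\zeta\rangle|\le C\rho^{2/p'}\,\Gamma\,2^{-j\sigma}\min\big(1,(2^j/N_*)^3\big).$$
For $0<\sigma<3$, the sum over $j$ is at most $C_\sigma\rho^{2/p'}\Gamma N_*^{-\sigma}$. Comparing with (30) yields
$$\Gamma\ge c_\sigma\rho^{8+2/p}N_*^\sigma.$$
This proves Proposition 5. ∎

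## 7. Proofs of the theorems

If $\theta$ solves (2), then
$$\vartheta(t,x)=A\,\theta(A\lambda t,\lambda x)$$
solves (1) on $\Omega$, provided $\nu=\kappa\lambda^{\gamma-1}/A$. The time $T$ corresponds to $t_*=T/(A\lambda)$. We take $\lambda$ to be a power of $2$, so that rescaling shifts the Littlewood–Paley blocks.

On $\mathbb R^2$ it suffices to construct Schwartz data. Indeed, their cutoffs converge in the Schwartz topology, and the corresponding solutions converge in $H^3$ on $[0,t_*]$. The norms that we bound from below are lower semicontinuous under this convergence, so the strict inequalities persist. By approximating $\phi$, we may likewise assume that it is a Schwartz function with bounded spectrum, or a trigonometric polynomial on $\mathbb T^2$.

### Theorem 1 and the inflation statements of Theorem 4

Let $\delta$ be as in Theorem 4. For the critical equation, $\delta=2/p-s$. In all cases $0<s,\delta<3$. Choose
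$$N=\rho^{-14/s},\qquad N^{9/\delta}\le\lambda<2N^{9/\delta},\qquad A=T^{-1}\rho^{6-2/p}\lambda^{2/p-s}.$$
Then $\rho^{-7}\le N^{3/2}$ and $A\ge\rho^7\lambda^{2/p-s}$. Hence
$$\nu\le\kappa\rho^{-7}\lambda^{-\delta}\le\kappa N^{-7},\qquad t_*\le TN^{-7}.$$
So (4) holds for large $T$, and $t_*\to0$.

Set $\varphi=A^{-1}\phi(\cdot/\lambda)$. If $\phi\ne0$, then $\delta\le2/p-s$, and so $A\ge N^7$. For large $T$, the spectrum of $\varphi$ lies in the unit ball. The left side of (8) equals
$$A^{-1}\big(\|\hat\phi\|_{L^1}+\|\nabla\phi\|\big)+\kappa A^{-2}\|\Lambda^\gamma\phi\|,$$
so (8) holds.

Let $\vartheta$ be the rescaling of the solution in Proposition 5. The spectra of $b$ and $w$ lie at $|\xi|\sim1$ and $|\xi|\sim N$. Also $\rho^{8+2/p}N^s=\rho^{-6+2/p}\ge\rho^{-4}$. By (6) and (7),
$$\|\vartheta(0)-\phi\|_{B^s_{p,1}}\le CA\lambda^{s-2/p}\big(\rho^{-4}+\rho^{8+2/p}N^s\big)\le\frac CT.$$
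On the other hand, Proposition 5 gives
$$\|\vartheta(t_*)\|_{B^\sigma_{p,\infty}}\ge c_\sigma A\lambda^{\sigma-2/p}\rho^{8+2/p}(Ne^T)^\sigma=c_\sigma T^{-1}(\lambda N)^{\sigma-s}e^{\sigma T}.$$
By our choices,
$$\lambda N\le2N^{12/\delta}=2\exp\!\Big(\frac{1176\,C_1T}{s\delta}\Big).$$

Take $c_0=10^{-4}/C_1$ and $\sigma=s-c_0s^2\delta$. Then $\sigma\ge s/2$ and $(\lambda N)^{s-\sigma}\le2e^{sT/4}$. It follows that
$$\|\vartheta(t_*)\|_{B^\sigma_{p,\infty}}\ge\tfrac12c_\sigma T^{-1}e^{sT/4}.$$
Letting $T\to\infty$ completes the proof. ∎

### Theorem 2

Take $\varphi=0$, $N=\rho^{-14}$ and $A=N^6$. Then $\nu=N^{-6}$ for every $\lambda$. Uniformly in $\lambda\ge\rho^{-3}$, the bounds (6), (7) and Proposition 5 give
$$\|\vartheta(0)\|_{H^1}\sim A\rho^9N=\rho^{-89},\qquad \|\vartheta(t_*)\|_{H^1}\ge c\rho^{-89}e^T.$$
Now $e^T=(\rho^{-89})^{1/(623C_1)}$ and $c_0<1/(623C_1)$. Thus both $H^1$ inequalities hold once $T$ is large.

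Fix such a $T$ and let $\lambda\to\infty$. Then $t_*\to0$ and $\|\vartheta(0)\|_{H^{1-\varepsilon}}\le C(T)\lambda^{-\varepsilon}\to0$. ∎

### Theorem 3 and the last statement of Theorem 4

Let $\theta$ be a Leray solution, $\vartheta$ a smooth solution, and $z=\theta-\vartheta$. Since $\theta\,u[\theta]\in L^\infty_tL^1_x$, we may use $\vartheta$ as a test function. Combining the resulting identity with the energy inequality for $\theta$ and the energy equality for $\vartheta$ gives
$$\|z(t)\|^2\le\|z(0)\|^2-2\int_0^t\langle z,u[z]\cdot\nabla\vartheta\rangle.$$
Hence

$$\|z(t)\|\le\|z(0)\|\exp\int_0^t\|\nabla\vartheta\|_{L^\infty}. \tag{31}$$

Fix $n\ge1$. Consider any smooth solution $\vartheta$ with $\|\vartheta(t_*)\|_{H^\sigma}>n$ at some time $0<t_*<1/n$. The $H^\sigma$ norm is lower semicontinuous on $L^2$. By (31), there is therefore an open $H^s$ ball around $\vartheta(0)$ with the following property: every Leray solution that starts in the ball and is defined up to $t_*$ satisfies $\|\theta(t_*)\|_{H^\sigma}>n$.

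Let $\mathcal U_n$ be the union of these balls. It is open, and it is dense by the inflation result proved above. By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set.

For a datum in this set, every Leray solution satisfies
$$\limsup_{t\downarrow0}\|\theta(t)\|_{H^\sigma}=\infty.$$
By weak continuity, $t\mapsto\|\theta(t)\|_{H^\sigma}$ is lower semicontinuous. Its essential supremum on every interval $(0,t_1)$ is therefore infinite. ∎
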